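# Sharp remainder terms in the Carlen–Frank–Lieb–Zhang convexity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exponents for which $\operatorname{Tr}(B^{q/2}K^*A^pKB^{q/2})^s$ is jointly convex or concave are known. We strengthen the resulting Jensen inequality, for all these exponents, by a dimension-free remainder term. The remainder is a measured Rényi divergence, and both its order and its coefficient are optimal for every $(p,q,s)$. The same argument gives a sharp recovery inequality for every $\alpha$-$z$ Rényi divergence that satisfies data processing. We also prove an algebraic stability estimate with the optimal exponent, and Petz recovery bounds whose constants do not depend on the states.

## 1. Previous results

For positive definite $n\times n$ matrices $A,B$ and a fixed matrix $K\ne0$, put
$$M(A,B)=(B^{q/2}K^*A^pKB^{q/2})^s,\qquad \Psi(A,B)=\operatorname{Tr}M(A,B).$$
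Carlen, Frank and Lieb [1] asked when $\Psi$ is jointly concave or convex for all $n$ and $K$. For $pq\ne0$ and $s>0$, up to exchanging the two variables, the answer is as follows.

- **(I)** $\Psi$ is concave for $0<p,q\le1$ and $s\le 1/(p+q)$.
- **(II)** $\Psi$ is convex for $-1\le p,q<0$.
- **(III)** $\Psi$ is convex for $1\le p\le2$, $-1\le q<0$, $p+q>0$ and $s\ge1/(p+q)$.

The case $s=1$ is due to Lieb and Ando, and necessity is due to Hiai [2]. The paper [1] completed (I), and proved (III) when $p=2$ or $s\ge\min\{1/(p-1),1/(1+q)\}$. Hiai [3] completed (II), and Zhang [4] completed (III).

The range of exponents therefore cannot be enlarged, and an improvement has to strengthen the inequality itself. The best such results known to me are the following.

- **Unitary orbits.** Zhou [5] lifted (I)–(III) to operator inequalities between unitary conjugates of the matrices $M$, also allowing positive linear maps. Their traces give Jensen's inequality with no remainder.
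- **Equality cases.** These are known for $s=1$ [6, 7], and for data processing of the $\alpha$-$z$ divergences [8, 9, 10], where $K=I$ and $s=1/(p+q)$.
- **Remainder terms.** These are known for $s=1$ [11, 12] and for the Petz and sandwiched Rényi divergences [13]. Their constants depend on the matrices, for example through the norm or a moment of a relative modular operator. Universal bounds are known for the sandwiched divergence of order 2; see [14].
- **Relative entropy.** In this limiting case there is a sharp universal remainder, due to Junge, Renner, Sutter, Wilde and Winter [15] and to Sutter, Berta and Tomamichel [16].

We obtain a sharp remainder of the last kind throughout (I)–(III). To my knowledge, no remainder term was previously known for general $(p,q,s)$.

## 2. New results

For probability vectors, let $D_\beta(\pi\|\pi')=\frac1{\beta-1}\log\sum_l\pi_l^\beta(\pi'_l)^{1-\beta}$. For states (density matrices) $\omega,\tau$, the *measured Rényi divergence* $D^{\mathbb M}_\beta(\omega\|\tau)$ is the supremum, over orthonormal bases, of $D_\beta$ of the diagonals of $\omega$ and $\tau$. The classical Pinsker inequality [17], applied in an eigenbasis of $\omega-\tau$, gives
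$$D^{\mathbb M}_\beta(\omega\|\tau)\ge\tfrac12\min\{1,\beta\}\,\|\omega-\tau\|_1^2. \tag{1}$$

We use the probability measures on $\mathbb R$
$$d\mu_r(u)=\frac{\sin\pi r}{2r(\cosh\pi u+\cos\pi r)}\,du\quad(0<r<1),\qquad \mu_1=\delta_0 .$$
In (I)–(III) we have $qs<1$, and we set
$$\gamma=\min\{q,qs\},\qquad \beta=\frac1{1-\gamma}. \tag{2}$$

### The sharp Jensen inequality

Fix finitely many $A_j,B_j>0$ and weights $\lambda_j>0$ with sum 1. Write
$$A'=\sum_j\lambda_jA_j,\quad B'=\sum_j\lambda_jB_j,\quad Q=\sum_j\lambda_j\Psi(A_j,B_j),\quad Q'=\Psi(A',B'),$$
and define
$$\widehat M_j=\int B_j^{\frac{1-iu}2}B'^{-\frac{1-iu}2}\,M(A',B')\,B'^{-\frac{1+iu}2}B_j^{\frac{1+iu}2}\,d\mu_{|q|}(u).$$
Then $\sum_j\lambda_j\operatorname{Tr}\widehat M_j=Q'$.

**Theorem 1.** For every $(p,q,s)$ in (I), (II) or (III),
$$-\frac1{qs}\log\frac Q{Q'}\ \ge\ D^{\mathbb M}_\beta\Big(\frac1Q\bigoplus_j\lambda_jM(A_j,B_j)\,\Big\|\,\frac1{Q'}\bigoplus_j\lambda_j\widehat M_j\Big). \tag{3}$$
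For each such $(p,q,s)$ there is an example with $n\le2$ in which the two sides are equal and positive, and in which (3) fails for every order larger than $\beta$.

The theorems of [1, 3, 4] say that the left side of (3) is nonnegative. By (1), Theorem 1 also determines the equality cases throughout (I)–(III): we have $Q=Q'$ if and only if $M(A_j,B_j)=\widehat M_j$ for all $j$. The positive defect matrix in Zhou's inequality for $M$ has trace $|Q-Q'|$, so (3) bounds that defect from below as well.

### Data processing

A *channel* $\Phi$ is a completely positive trace-preserving map between matrix algebras. We write $\rho'=\Phi(\rho)$ and $\sigma'=\Phi(\sigma)$, and always assume $\sigma,\sigma'>0$. The rotated Petz maps and their averages are
$$\mathcal P_u(X)=\sigma^{\frac{1-iu}2}\,\Phi^*\big(\sigma'^{-\frac{1-iu}2}X\sigma'^{-\frac{1+iu}2}\big)\,\sigma^{\frac{1+iu}2},\qquad \mathcal R_r=\int\mathcal P_u\,d\mu_r(u).$$
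They are channels that send $\sigma'$ to $\sigma$.

For $0<\alpha\ne1$ and $z>0$, take $K=I$ and $(p,q,s)=(\alpha/z,(1-\alpha)/z,z)$. For states $\rho,\sigma$, set $D_{\alpha,z}(\rho\|\sigma)=\frac1{\alpha-1}\log\Psi(\rho,\sigma)$. This divergence is monotone under all channels exactly when $(p,q,s)$ lies in (I) or (III) [4]. In this setting, write
$$Q=\Psi(\rho,\sigma),\quad Q'=\Psi(\rho',\sigma'),\quad \omega=M(\rho,\sigma)/Q,\quad \omega'=M(\rho',\sigma')/Q'.$$

**Theorem 2.** For every $(\alpha,z)$ in the monotone range,
$$D_{\alpha,z}(\rho\|\sigma)-D_{\alpha,z}(\rho'\|\sigma')\ \ge\ D^{\mathbb M}_\beta\big(\omega\,\|\,\mathcal R_{|q|}(\omega')\big), \tag{4}$$
where $1/\beta=\max\{\alpha,\,1+(\alpha-1)/z\}$. For each $(\alpha,z)$, neither the order $\beta$ nor the coefficient 1 on the right can be increased. This remains so if $\mathcal R_{|q|}$ is replaced by any channel sending $\sigma'$ to $\sigma$.

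For the Petz ($z=1$) and sandwiched ($z=\alpha$) divergences, $\beta=1/\alpha$. For $z=1$, $\rho>0$ and $\alpha\to1$, inequality (4) becomes the recovery inequality of [16].

The tilted state $\omega$ cannot be replaced by $\rho$. To see this, let $\alpha>1$, $\rho=(\frac12,\frac12,0)$ and $\sigma=(h,\frac{1-h}2,\frac{1-h}2)$, and let $\Phi$ merge the last two points. The left side of (4) tends to 0 as $h\to0$, while $\mathcal R_{|q|}(\rho')=(\frac12,\frac14,\frac14)$.

### Stability in terms of the original matrices

In the setting of Theorem 1, define for $\kappa\in\mathbb C$
$$\mathcal E_\kappa=\sum_j\lambda_j\Big\|A_j^{\frac p2-\kappa}\big(A_j^\kappa KB_j^{-\kappa}-A'^{\kappa}KB'^{-\kappa}\big)B_j^{\frac q2+\kappa}\Big\|_{2s}^{2s},$$
where $\|X\|_k=(\operatorname{Tr}|X|^k)^{1/k}$. Let $\Sigma=\{\xi\in\mathbb C:0<\operatorname{Re}\xi<\frac12\}$.

**Theorem 3.** Let $s=1/(p+q)$, where either $0<p,q<1$, or $1<p<2$ and $-1<q<0$. Let $\frac p2-\kappa$ and $\frac q2+\kappa$ lie in $\Sigma$; such $\kappa$ form a nonempty open strip. Then, with $\nu=\max\{1,1/s\}$,
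$$|Q^\nu-Q'^\nu|\ge c(p,q,\kappa)\,\mathcal E_\kappa^{\,\nu},\qquad c(p,q,\kappa)>0. \tag{5}$$
For $\kappa\ne0$, the exponent on the right cannot be lowered, even for $Q'$ near 1. Moreover, $Q=Q'$ if and only if $A_j^{iu}KB_j^{-iu}=A'^{iu}KB'^{-iu}$ for all $j$ and all real $u$.

The equality condition extends that of Jenčová and Ruskai [6] for $s=1$.

**Theorem 4.** In the setting of Theorem 2, let $\alpha>1$. There are constants $c>0$, depending only on $(\alpha,z)$, such that the following hold.

**(a)** If $z=\alpha$ and $m=\max\{2,\alpha\}$, then
$$Q^{m/\alpha}-Q'^{m/\alpha}\ge c\,\|\rho-\mathcal P_0(\rho')\|_1^m .$$
The exponent on the right is optimal.

**(b)** If $\max\{\alpha/2,\alpha-1\}<z<\alpha$ and $m=\max\{2,2z\}$, then
$$Q^{m/(2z)}-Q'^{m/(2z)}\ge c\,\big(1-\|\rho^{1/2}\mathcal P_0(\rho')^{1/2}\|_1\big)^m .$$

The constants in Theorems 3 and 4 are given explicitly in (12). I do not claim that they, or the exponent in Theorem 4(b), are optimal.

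**Sources of the method.** Theorems 1 and 2 combine the Hölder splitting of [1, 4] with the interpolation technique of [15, 16, 18]. A free test matrix $W$ is carried through both steps, and optimizing over it gives the remainder, as in the variational formulas of [19]. For Theorems 3 and 4 we follow Jenčová's interpolation approach to exact equality [8]. We use two complex variables and replace the maximum principle by Harnack's inequality.

## 3. Tools

We use the following published results.

**Hölder's inequality.** We have $\|XY\|_k\le\|X\|_{k_1}\|Y\|_{k_2}$ whenever $k,k_1,k_2\in(0,\infty]$ and $1/k=1/k_1+1/k_2$.

**The Araki–Lieb–Thirring inequality.** For $X,Y\ge0$ and $s\ge1$, we have $\operatorname{Tr}(Y^{1/2}XY^{1/2})^s\le\operatorname{Tr}X^sY^s$. The inequality is reversed for $0<s\le1$.

**The one-variable theorem** (Epstein, Carlen–Lieb, Hiai; see [20, Proposition 5]). For any matrix $L$, the function $A\mapsto\operatorname{Tr}(L^*A^pL)^t$ is

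- concave if $0<p\le1$ and $0<t\le1/p$;
- convex if $-1\le p<0$ and $t>0$;
- convex if $1\le p\le2$ and $t\ge1/p$.

**Stein–Hirschman interpolation** [16, Theorem 3.1]. Let $F$ be a bounded continuous matrix function on $0\le\operatorname{Re}\xi\le1$, holomorphic inside, with $\|F(iu)\|_\infty\le1$ for real $u$. Then, for $0<r\le1$,
$$\log\|F(r)\|_{2/r}\le r\int\log\|F(1+iu)\|_2\,d\mu_r(u).$$

**Uniform convexity** (Clarkson–McCarthy for $k\ge2$, Ball–Carlen–Lieb for $k\le2$; see [21]). If $1<k<\infty$, $m=\max\{2,k\}$ and $\|x\|_k,\|y\|_k\le1$, then
$$\min\{1,k-1\}\,\Big\|\frac{x-y}2\Big\|_k^m\le1-\Big\|\frac{x+y}2\Big\|_k^m. \tag{6}$$

Fix an isometry $V$ with $\Phi^*(X)=V^*(X\otimes I)V$. Estimates of the following type are standard in the recovery literature; compare [15, 16, 22].

**Lemma 5.** (a) For $0<r\le1$ and $\eta,W>0$,
$$\big\|(\eta^{r/2}\sigma'^{-r/2}\otimes I)V\sigma^{r/2}W^{r/2}\big\|_{2/r}\le\big(\operatorname{Tr}W\mathcal R_r(\eta)\big)^{r/2}.$$

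(b) For $0\le\operatorname{Re}\xi\le\frac12$ and any $X$,
$$\|(X\sigma'^{-\xi}\otimes I)V\sigma^\xi\|_{1/\operatorname{Re}\xi}\le\|X\|_{1/\operatorname{Re}\xi}.$$

*Proof.* (a) Let $F(\xi)=(\eta^{\xi/2}\sigma'^{-\xi/2}\otimes I)V\sigma^{\xi/2}W^{\xi/2}$. Each $F(iu)$ is an isometry, and $\|F(1+iu)\|_2^2=\operatorname{Tr}W\mathcal P_u(\eta)$. Apply interpolation and then the concavity of the logarithm.

(b) The imaginary part of $\xi$ contributes only unitary factors, and the case $\xi=0$ is trivial. For real $\xi>0$ and invertible $X$, use the polar decomposition of $X$ and apply (a) with $r=2\xi$, $\eta=|X|^{1/\xi}$ and $W=I$. General $X$ follows by continuity. ∎

## 4. Proof of inequalities (3) and (4)

Both follow from one proposition, which turns a one-variable inequality without remainder into a two-variable inequality with remainder.

**Proposition 6.** Let $0<|q|\le1$, $s>0$ and $qs<1$, and define $t>0$ by $1/t=1/s-q$. Let $G,G'\ge0$ be nonzero matrices on the input and output spaces of $\Phi$. Suppose that, for all $Y>0$,
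$$q\Big[\operatorname{Tr}(G'^{1/2}YG'^{1/2})^t-\operatorname{Tr}(G^{1/2}\Phi^*(Y)G^{1/2})^t\Big]\ge0. \tag{H}$$
Define numbers $Q,Q'>0$ and states $\omega,\omega'$ by
$$(\sigma^{q/2}G\sigma^{q/2})^s=Q\omega,\qquad(\sigma'^{q/2}G'\sigma'^{q/2})^s=Q'\omega'.$$
Then, with $\beta$ as in (2),
$$\Delta:=-\frac1{qs}\log\frac Q{Q'}\ \ge\ D^{\mathbb M}_\beta\big(\omega\,\|\,\mathcal R_{|q|}(\omega')\big).$$

*Proof.* Put $r=|q|$ and $\tau=\mathcal R_r(\omega')$, and fix $W>0$.

**Step 1.** We show that
$$\Delta\ge\frac2q\log\|\omega^{1/(2s)}W^{q/2}\|_{2s}-\log\operatorname{Tr}W\tau. \tag{7}$$
For $\varepsilon>0$, set
$$\eta=\omega'+\varepsilon I,\qquad Y=\sigma'^{-r/2}\eta^r\sigma'^{-r/2},\qquad Z=\Phi^*(Y)^{1/2}>0.$$
Since $Z=|(\eta^{r/2}\sigma'^{-r/2}\otimes I)V|$, Lemma 5(a) says that
$$\|Z\sigma^{r/2}W^{r/2}\|_{2/r}\le(\operatorname{Tr}W\mathcal R_r(\eta))^{r/2}. \tag{8}$$
Since $|G^{1/2}\sigma^{q/2}|=(Q\omega)^{1/(2s)}$, and likewise with primes, we have
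$$L:=\|G^{1/2}\sigma^{q/2}W^{q/2}\|_{2s}=Q^{1/(2s)}\|\omega^{1/(2s)}W^{q/2}\|_{2s},$$
$$N_\varepsilon:=\|G'^{1/2}\sigma'^{q/2}\eta^{-q/2}\|_{2t}=Q'^{1/(2s)}\|\omega'^{1/(2s)}\eta^{-q/2}\|_{2t}.$$
The matrices $\eta$ and $\omega'$ commute, and $(1/s-q)t=1$. Hence $N_\varepsilon\to Q'^{1/(2s)}$ as $\varepsilon\to0$.

If $q<0$, then $N_\varepsilon=\|G'^{1/2}Y^{1/2}\|_{2t}$ and $\frac1{2t}=\frac1{2s}+\frac r2$. By (H) and Hölder's inequality,
$$N_\varepsilon\le\|G^{1/2}Z\|_{2t}\le L\,\|W^{r/2}\sigma^{r/2}Z\|_{2/r}.$$

If $q>0$, then $N_\varepsilon=\|G'^{1/2}Y^{-1/2}\|_{2t}$ and $\frac1{2s}=\frac1{2t}+\frac r2$. Choi's inequality gives $Z^{-2}\le\Phi^*(Y^{-1})$. Together with (H) for $Y^{-1}$, this yields $\|G^{1/2}Z^{-1}\|_{2t}\le N_\varepsilon$. By Hölder's inequality,
$$L\le N_\varepsilon\,\|Z\sigma^{r/2}W^{r/2}\|_{2/r}.$$

In either case, (8) gives $\frac2q\log(L/N_\varepsilon)\le\log\operatorname{Tr}W\mathcal R_r(\eta)$. Letting $\varepsilon\to0$ proves (7).

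**Step 2.** We show that
$$\frac2q\log\|\omega^{1/(2s)}W^{q/2}\|_{2s}\ge\frac1\gamma\log\operatorname{Tr}\omega W^\gamma. \tag{9}$$

Suppose first that $\gamma=qs$. Then either $q>0$ and $s\le1$, or $q<0$ and $s\ge1$. The left side of (9) equals $\frac1{qs}\log\operatorname{Tr}(W^{q/2}\omega^{1/s}W^{q/2})^s$. In both cases, (9) is the Araki–Lieb–Thirring inequality.

Suppose next that $\gamma=q$. Then either $q>0$ and $s\ge1$, or $q<0$ and $s\le1$. Since $\|\omega^c\|_{1/c}=1$ for $c>0$, Hölder's inequality shows that $s\mapsto\|\omega^{1/(2s)}W^{q/2}\|_{2s}$ is nondecreasing. Comparison with $s=1$ gives (9) in both cases.

**Step 3.** Fix an orthonormal basis, and let $\pi,\pi'$ be the diagonals of $\omega,\tau$. For $W=\operatorname{diag}(w_l)$, inequalities (7) and (9) give
$$\Delta\ge\frac1\gamma\log\sum_l\pi_lw_l^\gamma-\log\sum_l\pi'_lw_l.$$
Take $w_l=(\pi_l/\pi'_l)^\beta$. Since $\beta\gamma=\beta-1$, both sums equal $\sum_l\pi_l^\beta(\pi'_l)^{1-\beta}$, so the right side is $D_\beta(\pi\|\pi')$. If some entries vanish, the same value is reached in the limit by letting $w_l\to0$ where $\pi_l=0$, and $w_l\to\infty$ where $\pi'_l=0<\pi_l$. Now take the supremum over bases. ∎

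**Proof of (3).** Let $\Phi$ sum the diagonal blocks of a block matrix, so that $\Phi^*(Y)=\bigoplus_jY$. Take
$$\sigma=\bigoplus_j\lambda_jB_j,\qquad G=\bigoplus_j\lambda_j^{1/t}K^*A_j^pK,\qquad G'=K^*A'^pK.$$
Then (H) is Jensen's inequality for $A\mapsto\operatorname{Tr}(Y^{1/2}K^*A^pKY^{1/2})^t$. We have $t\le1/p$ in (I), $t>0$ in (II), and $t\ge1/p$ in (III). So the one-variable theorem gives (H) in each case.

Since $(q+1/t)s=1$, we have $Q\omega=\bigoplus_j\lambda_jM(A_j,B_j)$. Also $\mathcal R_{|q|}(Q'\omega')=\bigoplus_j\lambda_j\widehat M_j$. Proposition 6 now gives (3). ∎

**Proof of (4).** Take $G=\rho^p$ and $G'=\rho'^p$. Here $t=1/p$ and $-qs=\alpha-1$, so only (H) needs checking. By continuity we may assume $\rho>0$. We use Lemma 5(b) with $\rho$ in place of $\sigma$.

In case (I), the lemma with $\xi=p/2$ and $X=Y^{1/2}\rho'^{p/2}$ gives
$$\|(Y^{1/2}\otimes I)V\rho^{p/2}\|_{2/p}\le\|Y^{1/2}\rho'^{p/2}\|_{2/p},$$
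which is (H).

In case (III), put $a=1-p/2\in[0,\frac12]$. For any $X$ with $\|X\|_{1/a}=1$,
$$\operatorname{Tr}X^*Y^{1/2}\rho'^{p/2}=\operatorname{Tr}\rho\,\Phi^*(\rho'^{-a}X^*Y^{1/2})=\operatorname{Tr}\big[(X\rho'^{-a}\otimes I)V\rho^a\big]^*(Y^{1/2}\otimes I)V\rho^{p/2}.$$
By Hölder's inequality and the lemma, the modulus of this is at most $\|(Y^{1/2}\otimes I)V\rho^{p/2}\|_{2/p}$. Taking the supremum over $X$ gives (H). ∎

## 5. Sharpness in Theorems 1 and 2

If $\pi\ne\pi'$ have positive entries, then $D_b(\pi\|\pi')$ is positive for $b>0$. It is strictly increasing in $b$, because it is the logarithm of a power mean of the nonconstant ratio $\pi/\pi'$.

**Theorem 1.** Let $b_1=\frac12$, $b_2=\frac32$ and $e=(b_1^\gamma+b_2^\gamma)/2$. Put $\pi_l=b_l^\gamma/(2e)$ and $\pi'_l=b_l/2$. These vectors differ because $\gamma<1$. Since $\beta\gamma=\beta-1$,
$$D_\beta(\pi\|\pi')=-\frac1\gamma\log e. \tag{10}$$
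Take $\lambda_1=\lambda_2=\frac12$ and $A_1=A_2=I$.

- If $\gamma=qs$, take $n=1$, $K=1$ and $B_j=b_j$. Then $Q=e$ and $Q'=1$. The two states in (3) are $\pi$ and $\pi'$.
- If $\gamma=q$, take $n=2$ and $K=vv^*$ with $v=(1,1)^T/\sqrt2$. Let $B_1=\operatorname{diag}(b_1,b_2)$ and $B_2=\operatorname{diag}(b_2,b_1)$. Then $B'=I$, $Q=e^s$ and $Q'=1$. The two states in (3) have diagonals $\frac12(\pi_1,\pi_2,\pi_2,\pi_1)$ and $\frac12(\pi'_1,\pi'_2,\pi'_2,\pi'_1)$.

In both cases the left side of (3) equals (10), and the measured divergence of any order $b$ is at least $D_b(\pi\|\pi')$. Hence (3) is an equality with positive sides, and it fails for $b>\beta$. ∎

**Theorem 2.** Take $\Phi=\operatorname{Tr}$. Then $\omega'=\sigma'=1$, so every permitted recovery channel sends $\omega'$ to $\sigma$. The left side of (4) is $D_{\alpha,z}(\rho\|\sigma)$.

Suppose $\beta=1/\alpha$. Take distinct commuting positive definite states. Then $\omega=\rho^\alpha\sigma^{1-\alpha}/Q\ne\sigma$, and direct substitution gives $D_{1/\alpha}(\omega\|\sigma)=D_{\alpha,z}(\rho\|\sigma)$. This rules out both a larger order and a larger coefficient.

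Suppose instead that $\beta=1/(1-q)$. Let $\sigma_0=\operatorname{diag}(\frac14,\frac34)$, and take $\sigma=\sigma_0^{\otimes N}$ and $\rho=(vv^*)^{\otimes N}$, with $v$ as above. Then $\omega=(\psi\psi^*)^{\otimes N}$, where $\psi$ is the unit vector proportional to $\sigma_0^{q/2}v$. The function
$$h(g)=\frac1g\log\langle\psi,\sigma_0^{-g}\psi\rangle$$
is positive and strictly increasing, and $D_{\alpha,z}(\rho\|\sigma)=Nh(q)$.

The matrix $\sigma$ has $N+1$ distinct eigenvalues $e_l$. Let $\pi_l$ be the squared norm of the component of $\psi^{\otimes N}$ in the $l$-th eigenspace. Measure in a basis containing these normalized components. For $b\ne1$ and $g=1-1/b$,
$$D^{\mathbb M}_b(\omega\|\sigma)\ge\frac1{b-1}\log\sum_{l=0}^N(\pi_le_l^{-g})^b=\frac1g\log\sum_{l=0}^N\pi_le_l^{-g}+O(\log N)=Nh(g)+O(\log N).$$
Now let $N\to\infty$. The choice $b=\beta$ gives $g=q$ and rules out a larger coefficient. Any $b>\beta$ gives $g>q$ and violates (4); the order $b=1$ is covered by monotonicity in $b$. ∎

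## 6. Proofs of Theorems 3 and 4

Let $A,B>0$, with $A'=\Phi(A)>0$ and $B'=\Phi(B)>0$. For $\zeta,w\in\Sigma$, define
$$T_{\zeta,w}(Y)=A^\zeta\,\Phi^*(A'^{-\zeta}YB'^{-w})\,B^w.$$

This map is a contraction for $\|\cdot\|_{1/\operatorname{Re}(\zeta+w)}$. Indeed, the polar decomposition gives a factorization $Y=Y_1^*Y_2$ with
$$\|Y_1\|_{1/\operatorname{Re}\zeta}\,\|Y_2\|_{1/\operatorname{Re}w}=\|Y\|_{1/\operatorname{Re}(\zeta+w)}.$$
Then
$$T_{\zeta,w}(Y)=\big[(Y_1A'^{-\bar\zeta}\otimes I)VA^{\bar\zeta}\big]^*\big[(Y_2B'^{-w}\otimes I)VB^w\big],$$
and Hölder's inequality and Lemma 5(b) apply. By duality, for real $a,b\in(0,\frac12)$, the adjoint
$$T_{a,b}^*(X)=A'^{-a}\Phi(A^aXB^b)B'^{-b}$$
is a contraction for $\|\cdot\|_{1/(1-a-b)}$.

**Proposition 7.** Let $1<k<\infty$ and $m=\max\{2,k\}$. Let $a,b\in(0,\frac12)$, and let $\zeta,w\in\Sigma$ with $\zeta+w=1/k$. Suppose that the matrices $X,X'$ satisfy one of the following:

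1. $a+b=1/k$ and $X=T_{a,b}(X')$;
2. $a+b=1-1/k$ and $X'=T_{a,b}^*(X)$.

Then
$$\big|\,\|X\|_k^m-\|X'\|_k^m\,\big|\ge c\,\|X-T_{\zeta,w}(X')\|_k^m, \tag{11}$$
where
$$c=(1+C)^{-m},\qquad C=2\Big(\frac{mH}{2\min\{1,k-1\}}\Big)^{1/m},\qquad H=e^{d(a,\zeta)+d(b,w)}. \tag{12}$$
Here $d$ is the hyperbolic distance on $\Sigma$, with line element $2\pi|d\xi|/\sin(2\pi\operatorname{Re}\xi)$.

*Proof.* Write $X=NU\omega^{1/k}$ and $X'=N'U'\omega'^{1/k}$, where $N=\|X\|_k$, $N'=\|X'\|_k$, the matrices $U,U'$ are unitary, and $\omega,\omega'$ are states. Let $N_+$ and $N_-$ be the larger and smaller of $N,N'$. We may assume $N_+>0$. Put $\delta=1-N_-/N_+$.

On $\Sigma^2$, define the holomorphic function
$$f(\xi_1,\xi_2)=\operatorname{Tr}\Big[\omega^{1-\xi_1-\xi_2}\,U^*\,T_{\xi_1,\xi_2}\big(U'\omega'^{\,\xi_1+\xi_2}\big)\Big],$$
with powers taken on the supports. Contractivity and Hölder's inequality give $|f|\le1$.

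In case 1, we have $N\le N'$ and $f(a,b)=N/N'$. In case 2, we have $N'\le N$ and
$$f(a,b)=N^{-1}\operatorname{Tr}X^*T_{a,b}(U'\omega'^{1-1/k})=N^{-1}\operatorname{Tr}X'^*U'\omega'^{1-1/k}=N'/N.$$
Thus $f(a,b)=1-\delta$ in both cases.

The function $1-\operatorname{Re}f$ is nonnegative and harmonic in each variable. Harnack's inequality states that a nonnegative harmonic function $\varphi$ on $\Sigma$ satisfies $\varphi(\xi)\le e^{d(\xi,\xi_0)}\varphi(\xi_0)$. Applying it once in each variable gives
$$1-\operatorname{Re}f(\zeta,w)\le H\delta.$$

Put $x=U\omega^{1/k}$ and $y=T_{\zeta,w}(U'\omega'^{1/k})$, so that $\|x\|_k=1$ and $\|y\|_k\le1$. The matrix $\omega^{1-1/k}U^*$ has dual norm 1. Pairing with it gives
$$\theta:=\Big\|\frac{x+y}2\Big\|_k\ge\frac{1+\operatorname{Re}f(\zeta,w)}2\ge1-\frac{H\delta}2.$$
Since $1-\theta^m\le m(1-\theta)$, inequality (6) gives $\|x-y\|_k\le C\delta^{1/m}$. Therefore
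$$\|X-T_{\zeta,w}(X')\|_k=\|Nx-N'y\|_k\le N_+(\|x-y\|_k+\delta)\le(1+C)N_+\delta^{1/m}.$$
Finally, $N_+^m\delta\le N_+^m-N_-^m$, which proves (11). ∎

**Proof of Theorem 3.** Let $\Phi$ sum the diagonal blocks. Take $k=2s>1$, $A=\bigoplus_j\lambda_jA_j$ and $B=\bigoplus_j\lambda_jB_j$, and put
$$X=A^{p/2}\Phi^*(K)B^{q/2},\qquad X'=A'^{p/2}KB'^{q/2}.$$
Then $\|X\|_k^k=Q$ and $\|X'\|_k^k=Q'$.

If $0<p,q<1$, case 1 of Proposition 7 holds with $(a,b)=(p/2,q/2)$. Otherwise case 2 holds with $(a,b)=(1-p/2,-q/2)$, because $\Phi(A\Phi^*(K))=A'K$. With $\zeta=p/2-\kappa$ and $w=q/2+\kappa$, we have
$$\|X-T_{\zeta,w}(X')\|_k^k=\mathcal E_\kappa.$$
Since $m/k=\nu$, inequality (11) is (5).

*Equality.* By analytic continuation, the stated condition is equivalent to
$$A_j^\xi KB_j^{-\xi}=A'^\xi KB'^{-\xi}\qquad\text{for all }j\text{ and all }\xi\in\mathbb C. \tag{13}$$
If $Q=Q'$, then (5) gives this identity on an open strip, and hence everywhere.

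Conversely, assume (13). Then $X=T_{\zeta,w}(X')$, so $Q\le Q'$. Put $a_0=(1-1/k)/2$ and $\xi=-a_0-q/2$, so that $1+\xi=a_0+p/2$. By (13),
$$\Phi(A^{a_0}XB^{a_0})=\sum_j\lambda_jA_j\,\big(A_j^\xi KB_j^{-\xi}\big)=A'^{1+\xi}KB'^{-\xi}.$$
Thus $T_{a_0,a_0}^*(X)=X'$, which gives $Q'\le Q$.

*The exponent.* Use two equal weights and $K=I$.

- For $s\le1$, take scalars $A_{1,2}=1\pm h$ and $B_j=1$. As $h\to0$, we have $|Q-Q'|=O(h^2)$ and $\mathcal E_\kappa^{1/s}\sim|\kappa|^2h^2$.
- For $s\ge1$, take $A_{1,2}=\operatorname{diag}(1,(1\pm\frac12)h)$ and $B_j=\operatorname{diag}(1,h)$. Both $|Q-Q'|$ and $\mathcal E_\kappa$ are positive multiples of $h$.

In both examples $Q'\to1$ as $h\to0$, so no smaller exponent is possible. ∎

**Proof of Theorem 4.** (a) Apply case 2 of Proposition 7 with $A=B=\sigma$, $k=\alpha$, and
$$a=b=\frac{\alpha-1}{2\alpha},\qquad\zeta=w=\frac1{2\alpha},\qquad X=\sigma^{-a}\rho\sigma^{-a},\qquad X'=\sigma'^{-a}\rho'\sigma'^{-a}.$$
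Here $\|X\|_k^k=Q$ and $\|X'\|_k^k=Q'$. Moreover,
$$\sigma^a\big(X-T_{\zeta,w}(X')\big)\sigma^a=\rho-\mathcal P_0(\rho').$$
Since $\operatorname{Tr}\sigma=1$, Hölder's inequality gives $\|\rho-\mathcal P_0(\rho')\|_1\le\|X-T_{\zeta,w}(X')\|_k$. Now use (11).

For optimality, let $\sigma$ be uniform on three points, and let $\Phi$ merge the first two. The states $(\frac13+h,\frac13-h,\frac13)$ and $(2h,0,1-2h)$ both have recovery error $2h$. For them, the left side of (a) is $O(h^2)$ and $O(h^\alpha)$, respectively.

(b) By continuity, assume $\rho>0$. Apply case 2 of Proposition 7 with $A=\rho$, $B=\sigma$, $k=2z$, and
$$a=1-\tfrac p2,\quad b=-\tfrac q2,\quad\zeta=\tfrac12-a,\quad w=\tfrac12-b,\quad X=\rho^{p/2}\sigma^{q/2},\quad X'=\rho'^{p/2}\sigma'^{q/2}.$$
Let $J=(\rho'^{1/2}\sigma'^{-1/2}\otimes I)V\sigma^{1/2}$. Then $J^*J=\mathcal P_0(\rho')$, and
$$\rho^a\big(X-T_{\zeta,w}(X')\big)\sigma^b=\rho-\rho^{1/2}V^*J.$$
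Taking the trace and using Hölder's inequality gives
$$\|X-T_{\zeta,w}(X')\|_k\ge1-|\operatorname{Tr}V^*J\rho^{1/2}|\ge1-\|\mathcal P_0(\rho')^{1/2}\rho^{1/2}\|_1\ge0.$$
Now use (11). ∎

## References

1. E. A. Carlen, R. L. Frank, E. H. Lieb, *Some operator and trace function convexity theorems*, arXiv:1409.0564.
2. F. Hiai, *Concavity of certain matrix trace and norm functions*, arXiv:1210.7524.
3. F. Hiai, *Concavity of certain matrix trace and norm functions. II*, arXiv:1507.00853.
4. H. Zhang, *From Wigner–Yanase–Dyson conjecture to Carlen–Frank–Lieb conjecture*, arXiv:1811.01205.
5. J. Zhou, *From majorization to Horn and unitary-orbit inequalities*, arXiv:2609.05854.
6. A. Jenčová, M. B. Ruskai, *A unified treatment of convexity of relative entropy and related trace functions, with conditions for equality*, arXiv:0903.2895.
7. F. Hiai, *Equality cases in monotonicity of quasi-entropies, Lieb's concavity and Ando's convexity*, arXiv:2304.04361.
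8. A. Jenčová, *Preservation of a quantum Rényi relative entropy implies existence of a recovery map*, arXiv:1604.02831.
9. F. Hiai, A. Jenčová, *α-z-Rényi divergences in von Neumann algebras: data processing inequality, reversibility, and monotonicity properties in α, z*, Commun. Math. Phys. 405 (2024).
10. A. Jenčová, L. van Luijk, *Sufficient positive maps between von Neumann algebras: Rényi divergences*, arXiv:2608.28510.
11. E. A. Carlen, A. Vershynina, *Recovery and the data processing inequality for quasi-entropies*, arXiv:1710.08080.
12. A. Vershynina, *On quantum quasi-relative entropy*, Rev. Math. Phys. 31 (2019).
13. L. Gao, M. M. Wilde, *Recoverability for optimized quantum f-divergences*, arXiv:2008.01668.
14. S. Bhattacharya, *Approximate recoverability and the quantum data processing inequality*, arXiv:2309.02074.
15. M. Junge, R. Renner, D. Sutter, M. M. Wilde, A. Winter, *Universal recovery maps and approximate sufficiency of quantum relative entropy*, arXiv:1509.07127.
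16. D. Sutter, M. Berta, M. Tomamichel, *Multivariate trace inequalities*, Commun. Math. Phys. 352 (2017).
17. T. van Erven, P. Harremoës, *Rényi divergence and Kullback–Leibler divergence*, IEEE Trans. Inform. Theory 60 (2014).
18. M. M. Wilde, *Recoverability in quantum information theory*, arXiv:1505.04661.
19. M. Berta, O. Fawzi, M. Tomamichel, *On variational expressions for quantum relative entropies*, Lett. Math. Phys. 107 (2017).
20. E. A. Carlen, R. L. Frank, E. H. Lieb, *Inequalities for quantum divergences and the Audenaert–Datta conjecture*, arXiv:1806.03985.
21. K. Ball, E. A. Carlen, E. H. Lieb, *Sharp uniform convexity and smoothness inequalities for trace norms*, Invent. Math. 115 (1994).
22. M. Junge, N. LaRacuente, *Multivariate trace inequalities, p-fidelity, and universal recovery beyond tracial settings*, arXiv:2009.11866.
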